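\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{Sharp Hypercontractivity between the Slices of the Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a uniformly random $k$-element subset of a set with $N$ elements, together with a uniformly random $j$-element subset of it. We show that the corresponding averaging operator is a contraction from $L^{N/k}$ to $L^{N/j}$ for all $0<j<k<N$. Neither exponent can be improved, and the only extremals are the constants. This gives a functional form of the Bollob\'as--Thomason inequality and an exact analogue of Bonami's inequality on the middle slice. As an application we compute the optimal constant in Shearer's inequality for permutations for a class of overlapping block shuffles. For this class, it answers questions of Bristiel and Caputo.
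\end{abstract}

\maketitle

\section{Introduction}

In 1970 Aline Bonami \cite{Bonami} proved the inequality on which much of the analysis of the discrete cube rests; see also \cite{Beckner,Gross}. Take a uniformly random subset of $[N]=\{1,\dots,N\}$ and resample the membership of each element independently with probability $1-\rho$. For $1<p\le q$, the resulting averaging operator $T_\rho$ satisfies
\begin{equation}\label{eq:bonami}
\|T_\rho f\|_q\le \|f\|_p\ \text{ for all } f
\quad\Longleftrightarrow\quad p-1\ge\rho^2(q-1)\ .
\end{equation}
The condition on the right is the one found by testing small linear perturbations of a constant. Its sufficiency is checked for $N=1$, and the general case follows from the independence of the coordinates.

In many problems the size of the random set is prescribed, so that one works on a \emph{slice}
\[
\Sigma_k=\{B\subset[N]:|B|=k\}
\]
with its uniform probability measure $\mu_k$. All norms below refer to these measures. The coordinates are now dependent, and the reduction to $N=1$ is lost. The usual substitute for \eqref{eq:bonami} comes from the logarithmic Sobolev inequality of Lee and Yau \cite{LeeYau} for the Bernoulli--Laplace model; see \cite{OW,KK} for applications and \cite{FOW,Salez} for extensions. The constant in that inequality is known up to a bounded factor, and it gives weaker exponents than \eqref{eq:bonami}.

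\begin{remark}\label{rem:lsi}
A better estimate of the constant cannot remove this loss. Let $N=2k$ and normalize the Bernoulli--Laplace generator to have spectral gap one, so that each transposition has rate $1/N$. By Gross's theorem \cite{Gross,DSC}, the analogue of \eqref{eq:bonami} for its semigroup would imply $\Ent(g^2)\le2\,\mathcal E(g,g)$, where $\mathcal E$ is the Dirichlet form. For the indicator of a point this reads $\log\binom Nk\le N/2$, which is false for large $N$.
\end{remark}

The slices carry a second natural averaging operator. For $0<j<k<N$ and $f:\Sigma_j\to\R$ set
\begin{equation}\label{def:U}
(Uf)(B)=\binom kj^{-1}\sum_{A\subset B,\ |A|=j}f(A)\ ,\qquad B\in\Sigma_k\ .
\end{equation}
Thus $(Uf)(B)=\E[f(A)\mid B]$ when $(A,B)$ is uniformly distributed among the nested pairs in $\Sigma_j\times\Sigma_k$. If $f$ is the indicator of a family $\mathcal A$, the support of $Uf$ is the upper shadow of $\mathcal A$. The classical estimate for its measure, which lies behind the existence of thresholds for monotone properties, is due to Bollob\'as and Thomason \cite{BT}.

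\begin{theorem}\label{thm:BT}
If $\mathcal A\subset\Sigma_j$ and $\mathcal B\subset\Sigma_k$ is its upper shadow, then
\[
\mu_j(\mathcal A)^{N-k}\le\mu_k(\mathcal B)^{N-j}\ .
\]
\end{theorem}

Theorem \ref{thm:BT} sees only the support of $Uf$, and one would like an inequality that controls its size. For the product analogue of $U$, the one-sided noise between two biased cubes, such inequalities can again be reduced to one coordinate; see \cite{AK,Chang}. Passing from there to the slices by conditioning costs a power of $N$. There is also a continuous analogue, in which subsets are replaced by subspaces of $\R^N$. Rubin \cite{Rubin} conjectured that this Radon transform has norm one from $L^{N/k}$ to $L^{N/j}$, the case $j=1$ being a theorem of Drouot \cite{Drouot}. To our knowledge, no hypercontractive inequality with optimal exponents and constant has been available for the operator \eqref{def:U} with general $j$ and $k$. Our main result is such an inequality.

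\begin{theorem}\label{thm:main}
Let $0<j<k<N$. Every $f:\Sigma_j\to\R$ satisfies
\begin{equation}\label{eq:main}
\|Uf\|_{N/j}\le\|f\|_{N/k}\ ,
\end{equation}
with equality if and only if $f$ is constant.
\end{theorem}

The role of $\rho^2$ is played here by
\[
\tau=\frac{j(N-k)}{k(N-j)}\ ,
\]
the eigenvalue of $UU^*$ on linear functions of mean zero. The exponents $p=N/k$ and $q=N/j$ satisfy $p-1=\tau(q-1)$. In contrast with the cube, no other point of this curve is admissible.

\begin{proposition}\label{prop:sharp}
Let $1<p,q<\infty$ and suppose that $\|Uf\|_q\le\|f\|_p$ for all $f$. Then $p-1\ge\tau(q-1)$, and equality is possible only for $(p,q)=(N/k,N/j)$.
\end{proposition}

By H\"older's inequality, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:sets}
\mathbb P(A\in\mathcal A,\ B\in\mathcal B)\le\mu_j(\mathcal A)^{k/N}\,\mu_k(\mathcal B)^{1-j/N}
\end{equation}
for arbitrary families $\mathcal A\subset\Sigma_j$ and $\mathcal B\subset\Sigma_k$. When $\mathcal B$ is the upper shadow of $\mathcal A$, the left side equals $\mu_j(\mathcal A)$ and we recover Theorem \ref{thm:BT}.

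On a single slice the theorem applies to $T=UU^*$. This operator keeps $j$ random elements of a set and completes them at random to a set of size $k$.

\begin{corollary}\label{cor:middle}
Let $N=2k$ and $0<j<k$, so that $\tau=j/(N-j)$. Every $g:\Sigma_k\to\R$ satisfies
\[
\|Tg\|_{1+1/\tau}\le\|g\|_{1+\tau}\ .
\]
If $g$ is a polynomial of degree at most $d\le j$ in the coordinates and $q=N/j$, then
\[
\|g\|_q\le\Big(\prod_{i=0}^{d-1}\frac{N-j-i}{j-i}\Big)^{1/2}\|g\|_2\ .
\]
\end{corollary}

The first inequality has exactly the exponents that \eqref{eq:bonami} gives for $T_\tau$. The constant in the second is $(q-1)^{d/2}e^{O(d^2/N)}$ for fixed $q$ and $d\le j/2$. For fixed $d$ and $N\to\infty$, comparable information is contained in the invariance principle of \cite{FM}.

Our second subject is the entropy of random permutations. Let $\mu$ be the uniform measure on $S_N$, and think of $\sigma(x)$ as the label in position $x$. For a block $K\subset[N]$, let $\mu_K$ be the conditional expectation given the labels outside $K$. For $F\ge0$ set
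\[
\Ent_KF=\mu\Big(F\log\frac{F}{\mu_KF}\Big)\ ,\qquad \Ent F=\Ent_{[N]}F\ .
\]
Given weights $w_K\ge0$, let $\kappa(w)$ be the largest constant in the Shearer-type inequality
\begin{equation}\label{eq:shearer}
\kappa(w)\,\Ent F\le\sum_Kw_K\Ent_KF\ .
\end{equation}
It bounds from below the rate of entropy decay of the process that shuffles each block $K$ at rate $w_K$. Let $\lambda(w)$ be the spectral gap of this process. Let $\kappa_1(w)$ and $\lambda_1(w)$ be the corresponding constants for functions of the position of a single label. Restriction and linearization give
\begin{equation}\label{eq:order}
\kappa(w)\le\kappa_1(w)\le\lambda_1(w)\ ,\qquad \kappa(w)\le\lambda(w)\le\lambda_1(w)\ .
\end{equation}

Bristiel and Caputo \cite{BC} computed all four constants when $w_K$ depends only on $|K|$. They asked for which weights $\kappa=\kappa_1$ and, in the case of graphs, when $\kappa_1=\lambda_1$. For arbitrary weights one has the bound $\kappa(w)\ge\min_{x\ne y}\sum_{K\ni x,y}w_K$ of \cite{BCLM,CS}. It vanishes as soon as two positions lie in no common block of positive weight. The next theorem gives the exact constant for a family that includes many such cases.

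\begin{theorem}\label{thm:shearer}
Let $0=s_0<s_1<\dots<s_r=N$ be integers, with $r\ge2$. Give the interval $K_{lm}=\{s_l+1,\dots,s_m\}$ the weight $w_{lm}\ge0$ for $0\le l<m\le r$, and give all other blocks the weight zero. Assume that, for some $\kappa_0$,
\begin{equation}\label{eq:balance}
\sum_{l<t<m}w_{lm}(s_t-s_l)(s_m-s_t)=\kappa_0\,s_t(N-s_t)\ ,\qquad t=1,\dots,r-1\ ,
\end{equation}
where the sum is over $l$ and $m$. Then
\[
\kappa(w)=\kappa_1(w)=\lambda(w)=\lambda_1(w)=\kappa_0\ .
\]
\end{theorem}

For example, cut a deck into $r$ equal piles and shuffle piles $t$ and $t+1$ together at rate $t(r-t)$. Then $\kappa(w)=1$, whatever the size of the piles. For piles of one card these are the rates introduced by Bubley and Dyer \cite{BD}. For two blocks we can say precisely when the entropy constant reaches the one-label gap.

\begin{corollary}\label{cor:two}
Let $K_1,K_2$ be proper subsets of $[N]$ that intersect and cover $[N]$. Then
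\[
|K_1\cap K_2|\,\Ent F\le|K_2|\,\Ent_{K_1}F+|K_1|\,\Ent_{K_2}F
\]
for all $F\ge0$, and the constant on the left is optimal. For positive weights $w_1,w_2$ on these two blocks, $\kappa(w)=\lambda_1(w)$ if and only if $w_1|K_1|=w_2|K_2|$.
\end{corollary}

The proof of Theorem \ref{thm:main} starts from the fact that $U$ commutes with transpositions. Carlen, Lieb and Loss \cite{CLL} used a commutation of this kind to run a heat flow on $S_N$. We use it only at a maximizer, where it turns the Euler--Lagrange equations into two integral identities. Excluding nonconstant maximizers through their equations is a known strategy for logarithmic Sobolev inequalities \cite{Rothaus,ChenSheu}. In our case the identities involve only three points of $[N]$ at a time. After a cyclic rearrangement of the terms, a linear combination of the two integrands has a sign.

Several questions remain open. We do not determine all pairs $(p,q)$ for which $U$ is a contraction, although we suspect that they are the same as for functions of one coordinate. The questions of \cite{BC} are not answered for general weights, and we prove nothing about subspaces of $\R^N$ or of $\mathbb F_q^N$.

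Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:entropy} translates it into a statement about entropy, from which Theorem \ref{thm:shearer} and Corollary \ref{cor:two} are derived in Section \ref{sec:shearer}. The appendices contain an elementary inequality and the proofs of Proposition \ref{prop:sharp} and Corollary \ref{cor:middle}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The problem becomes symmetric if we replace $B$ by its complement $C$. Put
\[
a=j\ ,\quad b=k-j\ ,\quad c=N-k\ ,\qquad \alpha=a+b\ ,\quad\gamma=b+c\ ,
\]
so that $a,b,c\ge1$ and $\alpha+c=\gamma+a=N$. The pair $(A,C)$ is uniformly distributed among the disjoint pairs in $\Sigma_a\times\Sigma_c$. Since $|Uf|\le U|f|$ and the exponent dual to $N/j$ is $N/\gamma$, the best constant in \eqref{eq:main} is
\begin{equation}\label{def:Lambda}
\Lambda=\max\big\{\E[f(A)g(C)]:\ f,g\ge0,\ \|f\|_{N/\alpha}=\|g\|_{N/\gamma}=1\big\}\ .
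\end{equation}
The maximum exists by compactness, and $\Lambda\ge1$. We shall show that every maximizing pair consists of constants. We write $G+x$ for $G\cup\{x\}$ when $x\notin G$.

The first step is the usual shifting, or two-point symmetrization, of \cite{EKR,BaT}.

\begin{lemma}\label{lem:shift}
Given a maximizing pair, one can permute the values of $f$ and the values of $g$ to obtain a maximizing pair such that
\begin{equation}\label{eq:shifted}
f(G+x)\ge f(G+y)\ ,\qquad g(H+x)\le g(H+y)
\end{equation}
for all $x<y$ and all $G\in\Sigma_{a-1}$, $H\in\Sigma_{c-1}$ that contain neither $x$ nor $y$.
\end{lemma}

\begin{proof}
Among the finitely many maximizing pairs obtained by permuting values, choose one that minimizes
\begin{equation}\label{eq:potential}
\sum_Af(A)\sum_{x\in A}x-\sum_Cg(C)\sum_{x\in C}x\ .
\end{equation}
Fix $x<y$, and exchange the two values in each inequality of \eqref{eq:shifted} that fails for this $x$ and $y$. The norms do not change.

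Group the disjoint pairs $(A,C)$ according to $G=A\setminus\{x,y\}$ and $H=C\setminus\{x,y\}$. If $|G|=a-1$ and $|H|=c-1$, the sum of $f(A)g(C)$ over the group is
\[
f(G+x)g(H+y)+f(G+y)g(H+x)\ .
\]
It does not decrease, because after the exchange the larger value of $f$ multiplies the larger value of $g$. In every other group one of the sets $A,C$ is fixed and is invariant under the transposition of $x$ and $y$, so the sum is unchanged. The new pair is therefore maximizing. Any exchange would strictly decrease \eqref{eq:potential}, so none has taken place.
\end{proof}

From now on $(f,g)$ is a maximizing pair that satisfies \eqref{eq:shifted}. Write $f=u^\alpha$ and $g=v^\gamma$. The case of equality in H\"older's inequality gives
\begin{equation}\label{eq:EL}
\E[v(C)^\gamma\mid A]=\Lambda\,u(A)^c\ ,\qquad \E[u(A)^\alpha\mid C]=\Lambda\,v(C)^a\ .
\end{equation}
Both $u$ and $v$ are strictly positive. Indeed, suppose that $u(G+x)=0$ and let $y\notin G+x$. Since $b\ge1$, some $C\in\Sigma_c$ is disjoint from $G+x+y$. The first equation gives $v(C)=0$, and the second then gives $u(G+y)=0$. Repeating this, we would find $u\equiv0$. Hence $u>0$, and $v>0$ by the second equation.

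Now choose $(G,H,x_1,x_2,x_3)$ uniformly among the tuples for which $G\in\Sigma_{a-1}$, $H\in\Sigma_{c-1}$ and the sets $G,H,\{x_1\},\{x_2\},\{x_3\}$ are pairwise disjoint. Set
\[
u_i=u(G+x_i)\ ,\qquad v_i=v(H+x_i)\ ,\qquad i=1,2,3\ .
\]

\begin{lemma}\label{lem:identities}
The random variables
\begin{align*}
X&=(u_1^N-u_2^N)\Big[\gamma\big(u_1^{-c}v_2^\gamma-u_2^{-c}v_1^\gamma\big)+b\,u_3^{-c}\big(v_1^\gamma-v_2^\gamma\big)\Big]\ ,\\
Y&=(v_1^N-v_2^N)\Big[a\big(v_1^{-a}u_2^\alpha-v_2^{-a}u_1^\alpha\big)+b\,u_3^{\alpha}\big(v_1^{-a}-v_2^{-a}\big)\Big]
\end{align*}
have mean zero.
\end{lemma}

\begin{proof}
Condition on $(G,x_1,x_2)$. The complement of $G+x_1$ has $\gamma$ elements, so a uniform $c$-subset of it contains $x_2$ with probability $c/\gamma$. In that case the subset is distributed as $H+x_2$, and otherwise it is distributed as $H+x_3$. The first equation in \eqref{eq:EL}, at $G+x_1$ and at $G+x_2$, thus reads
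\begin{align*}
\gamma\Lambda&=\E\big[u_1^{-c}(c\,v_2^\gamma+b\,v_3^\gamma)\mid G,x_1,x_2\big]\ ,\\
\gamma\Lambda&=\E\big[u_2^{-c}(c\,v_1^\gamma+b\,v_3^\gamma)\mid G,x_1,x_2\big]\ .
\end{align*}
We subtract, multiply by $u_1^N-u_2^N$ and average. This gives
\begin{equation}\label{eq:raw}
\E\Big[(u_1^N-u_2^N)\Big(c\big(u_1^{-c}v_2^\gamma-u_2^{-c}v_1^\gamma\big)+b\,v_3^\gamma\big(u_1^{-c}-u_2^{-c}\big)\Big)\Big]=0\ .
\end{equation}
The same argument for the second equation in \eqref{eq:EL}, conditioning on $(H,x_1,x_2)$, gives $\E Y=0$.

Next, let $\Delta$ be the determinant of the $3\times3$ matrix with rows $(1,u_i^{-c},v_i^\gamma)$, that is,
\[
\Delta=\big(u_1^{-c}v_2^\gamma-u_2^{-c}v_1^\gamma\big)+u_3^{-c}\big(v_1^\gamma-v_2^\gamma\big)-v_3^\gamma\big(u_1^{-c}-u_2^{-c}\big)\ .
\]
Both $\Delta$ and the law of the tuple are invariant under cyclic permutations of $(x_1,x_2,x_3)$. Hence $\E[u_1^N\Delta]=\E[u_2^N\Delta]$. Adding $b\,\E[(u_1^N-u_2^N)\Delta]=0$ to \eqref{eq:raw}, we obtain $\E X=0$.
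\end{proof}

The determinant has removed $v_3$. The third point now enters both $X$ and $Y$ through $u_3$ alone, with exponents of opposite signs. This is what makes the following inequality possible. It is proved in Appendix \ref{app:theta}.

\begin{lemma}\label{lem:theta}
For $\xi,\eta\ge0$ and $z\in\R$ let
\begin{align*}
\Theta(\xi,\eta,z)={}&\frac\alpha N\sinh(N\xi)\Big[\sinh(\gamma\eta-c\xi)-b\,e^{-cz}\,\frac{\sinh(\gamma\eta)}{\gamma}\Big]\\
&+\frac cN\sinh(N\eta)\Big[\sinh(\alpha\xi-a\eta)-b\,e^{\alpha z}\,\frac{\sinh(a\eta)}{a}\Big]\ .
\end{align*}
Then $\Theta\le0$, with equality only if $\xi=\eta=0$.
\end{lemma}

We can now finish the proof. Fix a tuple. Both $X$ and $Y$ are symmetric in the indices $1$ and $2$, so in evaluating them we may assume that $x_1<x_2$. By \eqref{eq:shifted} there are $\bar u,\bar v>0$, $\xi,\eta\ge0$ and $z\in\R$ such that
\[
u_1=\bar ue^{\xi}\ ,\quad u_2=\bar ue^{-\xi}\ ,\quad u_3=\bar ue^{z}\ ,\quad v_1=\bar ve^{-\eta}\ ,\quad v_2=\bar ve^{\eta}\ .
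\]
In these variables
\begin{align*}
X&=4\bar u^\alpha\bar v^\gamma\sinh(N\xi)\big[\gamma\sinh(\gamma\eta-c\xi)-b\,e^{-cz}\sinh(\gamma\eta)\big]\ ,\\
Y&=4\bar u^\alpha\bar v^\gamma\sinh(N\eta)\big[a\sinh(\alpha\xi-a\eta)-b\,e^{\alpha z}\sinh(a\eta)\big]\ ,
\end{align*}
and therefore
\[
\frac{\alpha}{N\gamma}X+\frac{c}{Na}Y=4\bar u^\alpha\bar v^\gamma\,\Theta(\xi,\eta,z)\ .
\]
The left side has mean zero by Lemma \ref{lem:identities}. By Lemma \ref{lem:theta} we must have $\xi=\eta=0$ for every tuple. Every admissible $(G,x_1,x_2)$ occurs in some tuple, and so does every admissible $(H,x_1,x_2)$. Hence $f$ and $g$ do not change when one element of their argument is replaced, and so they are constant. It follows that $\Lambda=1$, which is \eqref{eq:main}.

Since Lemma \ref{lem:shift} only permutes values, every maximizing pair is constant. Suppose that a nonzero real function $f$ gives equality in \eqref{eq:main}. Then so does $|f|$, which is therefore constant, and $|Uf|=U|f|$ everywhere. Thus $f$ has the same sign on any two sets contained in a common $k$-set, and $f$ is constant. \qed

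\section{Connection between Hypercontractivity and Entropy}\label{sec:entropy}

Let $\mu$ and $\nu$ be probability measures on a finite set, with $\mu$ strictly positive. For a random variable $X$, let $D(X)$ be the relative entropy of its law under $\nu$ with respect to its law under $\mu$. We write
\[
D(X\mid Y)=D(X,Y)-D(Y)\ .
\]
This is the $\nu$-average of the relative entropies of the conditional laws of $X$ given $Y$, and so it is nonnegative. If $X$ and $Z$ are conditionally independent given $Y$ under $\mu$, then
\begin{equation}\label{eq:conditioning}
D(X\mid Y,Z)\ge D(X\mid Y)\ ,
\end{equation}
since the difference is the conditional mutual information, under $\nu$, of $X$ and $Z$ given $Y$.

The next lemma is a case of the duality between Brascamp--Lieb inequalities and subadditivity of entropy \cite{CCE}. The proof is short, so we give it. Here $\mu$ is the uniform measure on the nested pairs $(A,B)\in\Sigma_j\times\Sigma_k$, and $q'=q/(q-1)$.

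\begin{lemma}\label{lem:duality}
Let $1<p,q<\infty$. Then $\|Uf\|_q\le\|f\|_p$ for all $f$ if and only if
\begin{equation}\label{eq:dual}
D(A,B)\ge\frac1pD(A)+\frac1{q'}D(B)
\end{equation}
for every probability measure $\nu$ on the nested pairs.
\end{lemma}

\begin{proof}
The norm inequality is equivalent to $\mu(f(A)g(B))\le\|f\|_p\|g\|_{q'}$ for all $f,g>0$. By continuity it is also enough to consider strictly positive $\nu$.

Assume the norm inequality. Let $F=d\nu/d\mu$, and let $f^p$ and $g^{q'}$ be the densities of the two marginals of $\nu$. By Jensen's inequality,
\[
\frac1pD(A)+\frac1{q'}D(B)-D(A,B)=\nu\Big(\log\frac{fg}{F}\Big)\le\log\mu(fg)\le0\ .
\]
Conversely, assume \eqref{eq:dual}. Given $f,g>0$, let $\nu$ have density $fg/\mu(fg)$. Then
\begin{align*}
\log\mu(fg)&=\nu(\log f)+\nu(\log g)-D(A,B)\\
&\le\frac1p\big[\nu(\log f^p)-D(A)\big]+\frac1{q'}\big[\nu(\log g^{q'})-D(B)\big]\ .
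\end{align*}
By Jensen's inequality this is at most $\log\|f\|_p+\log\|g\|_{q'}$.
\end{proof}

Together with Theorem \ref{thm:main}, this gives the form of the inequality that we shall use.

\begin{lemma}\label{lem:entropic}
Let $0<j<k<N$. Every probability measure on the nested pairs in $\Sigma_j\times\Sigma_k$ satisfies
\[
N\,D(A,B)\ge k\,D(A)+(N-j)\,D(B)\ .
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:shearer}}\label{sec:shearer}

By \eqref{eq:order} it suffices to show that $\lambda_1(w)\le\kappa_0\le\kappa(w)$. We call $K_{i-1,i}$ the $i$th pile.

We begin with the first inequality. The position of one label has generator $-L$, where
\[
(Lh)(x)=\sum_{K\ni x}w_K\big(h(x)-\bar h_K\big)
\]
and $\bar h_K$ is the mean of $h$ on $K$. Let $h=s_{i-1}+s_i-N$ on the $i$th pile. The mean of $h$ on $K_{lm}$ is $s_l+s_m-N$. By \eqref{eq:balance}, for $0\le t\le r$,
\[
\sum_{x\le s_t}(Lh)(x)=-\sum_{l<t<m}w_{lm}(s_t-s_l)(s_m-s_t)=\kappa_0\sum_{x\le s_t}h(x)\ .
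\]
Both $h$ and $Lh$ are constant on each pile, so $Lh=\kappa_0h$. As $h$ is nonzero and has mean zero, $\lambda_1(w)\le\kappa_0$.

For the second inequality, let $\nu=F\mu$ be a probability measure on $S_N$. Let $B_i$ be the set of labels in the $i$th pile, and let $\omega_i$ be their relative order. These variables determine the permutation. Under $\mu$, the $\omega_i$ are independent of each other and of $\mathbf B=(B_1,\dots,B_r)$. Put
\[
V_m=B_1\cup\dots\cup B_m\ ,\qquad N_i=N-s_i\ ,
\]
and
\[
e_i=D(B_i\mid B_1,\dots,B_{i-1})\ ,\qquad \varepsilon_i=D(\omega_i\mid\mathbf B,\omega_1,\dots,\omega_{i-1})\ .
\]
Then $e_r=0$, and the chain rule gives
\begin{equation}\label{eq:chain}
\Ent F=\sum_{i=1}^{r-1}e_i+\sum_{i=1}^r\varepsilon_i\ .
\end{equation}

\begin{lemma}\label{lem:block}
For $0\le l<m\le r$,
\[
\Ent_{K_{lm}}F\ge\sum_{l<i\le m,\ i<r}\Big(1-\frac{N_lN_m}{N_{i-1}N_i}\Big)e_i+\sum_{l<i\le m}\varepsilon_i\ .
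\]
\end{lemma}

\begin{proof}
Let $O$ be the collection of the pairs $(B_i,\omega_i)$ with $i\le l$ or $i>m$. Then
\[
\Ent_{K_{lm}}F=D(B_{l+1},\dots,B_m\mid O)+\sum_{l<i\le m}D(\omega_i\mid O,\mathbf B,\omega_1,\dots,\omega_{i-1})\ .
\]
By \eqref{eq:conditioning}, the $i$th term of the sum is at least $\varepsilon_i$. The variables $B_1,\dots,B_l,V_m$ are functions of $O$. Under $\mu$, the conditional law of $(B_{l+1},\dots,B_m)$ given $O$ depends only on them. By \eqref{eq:conditioning} and the chain rule, the first term is therefore at least
\[
D(B_{l+1},\dots,B_m\mid B_1,\dots,B_l,V_m)=\sum_{l<i\le m}e_i-d_l\ ,
\]
where $d_i=D(V_m\mid B_1,\dots,B_i)$. If $m=r$, then $d_l=0$ and we are done.

Let $m<r$ and $l<i<m$. Condition on $B_1,\dots,B_{i-1}$. Under $\mu$, the sets $B_i\subset V_m\setminus V_{i-1}$ form a uniform nested pair among the $N_{i-1}$ remaining labels. Their sizes are $N_{i-1}-N_i$ and $N_{i-1}-N_m$. We apply Lemma \ref{lem:entropic} and average over the conditioning to get
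\[
N_{i-1}(e_i+d_i)\ge(N_{i-1}-N_m)\,e_i+N_i\,d_{i-1}\ .
\]
Equivalently,
\[
\frac{d_{i-1}}{N_{i-1}}\le\frac{d_i}{N_i}+\frac{N_m}{N_{i-1}N_i}\,e_i\ .
\]
This also holds for $i=m$, because $d_{m-1}=e_m$ and $d_m=0$. Summing over $l<i\le m$ gives
\[
d_l\le\sum_{l<i\le m}\frac{N_lN_m}{N_{i-1}N_i}\,e_i\ ,
\]
and the lemma follows.
\end{proof}

It remains to add up the coefficients.

\begin{lemma}\label{lem:coefficients}
Under \eqref{eq:balance},
\[
\sum_{l<i\le m}w_{lm}\Big(1-\frac{N_lN_m}{N_{i-1}N_i}\Big)=\kappa_0\qquad\text{for }1\le i<r\ ,
\]
and $\sum_{l<i\le m}w_{lm}\ge\kappa_0$ for $1\le i\le r$. Both sums are over $l$ and $m$.
\end{lemma}

\begin{proof}
For $0\le t<r$ let
\[
\psi_{lm}(t)=\frac{(s_t-s_l)(s_m-s_t)}{N_t}=N_l+N_m-N_t-\frac{N_lN_m}{N_t}
\]
if $l\le t\le m$, and let $\psi_{lm}(t)=0$ otherwise. Condition \eqref{eq:balance} says that $\sum_{l,m}w_{lm}\psi_{lm}(t)=\kappa_0s_t$. For $1\le i<r$ we have
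\[
\psi_{lm}(i)-\psi_{lm}(i-1)=(s_i-s_{i-1})\Big(1-\frac{N_lN_m}{N_{i-1}N_i}\Big)
\]
if $l<i\le m$, and the difference vanishes otherwise. This proves the identity, and with it the inequality for $i<r$. For $i=r$ we use \eqref{eq:balance} at $t=r-1$. It reads $\sum_{l<r-1}w_{lr}(s_{r-1}-s_l)=\kappa_0s_{r-1}$, which implies $\sum_lw_{lr}\ge\kappa_0$.
\end{proof}

Multiply the inequality of Lemma \ref{lem:block} by $w_{lm}$ and sum over $l$ and $m$. By Lemma \ref{lem:coefficients}, \eqref{eq:chain} and $\varepsilon_i\ge0$,
\[
\sum_{l<m}w_{lm}\Ent_{K_{lm}}F\ge\kappa_0\Ent F\ .
\]
Thus $\kappa(w)\ge\kappa_0$, and Theorem \ref{thm:shearer} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:two}]
After renumbering the positions, $K_1=\{1,\dots,k\}$ and $K_2=\{j+1,\dots,N\}$ with $0<j<k<N$. Take $r=3$, $s_1=j$ and $s_2=k$. Condition \eqref{eq:balance} holds with $w_1=N-j$, $w_2=k$ and $\kappa_0=k-j$. This gives the inequality, its optimality and, by scaling, the sufficiency of $w_1|K_1|=w_2|K_2|$.

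For the necessity we first find $\lambda_1(w)$. On functions of mean zero supported in one pile, $L$ acts as $w_1$, $w_1+w_2$ or $w_2$. The functions of mean zero that are constant on each pile form a plane. On this plane, averaging over $K_1$ and over $K_2$ are the orthogonal projections onto the centered indicators of the third and of the first pile. The squared cosine of the angle between these two vectors is $\tau$. So $L$ has trace $w_1+w_2$ and determinant $w_1w_2(1-\tau)$ on the plane, and its eigenvalues there are the roots of
\[
(w_1-\ell)(w_2-\ell)=\tau w_1w_2\ .
\]
The smaller root $\ell$ is less than $\min(w_1,w_2)$, and hence $\lambda_1(w)=\ell$.

Suppose that $\kappa(w)=\ell$. Apply \eqref{eq:shearer} to densities that depend only on $A=V_1$ and $B=V_2$. For these, $\Ent_{K_1}F=D(A,B)-D(B)$ and $\Ent_{K_2}F=D(A,B)-D(A)$. We obtain \eqref{eq:dual} with
\[
p=\frac{w_1+w_2-\ell}{w_2}\ ,\qquad q'=\frac{w_1+w_2-\ell}{w_1}\ .
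\]
These exponents exceed one and satisfy $(p-1)(q'-1)=\tau$, that is, $p-1=\tau(q-1)$. By Lemma \ref{lem:duality} and Proposition \ref{prop:sharp}, $p=N/k$ and $q'=N/(N-j)$. Hence $w_1/w_2=(N-j)/k=|K_2|/|K_1|$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:theta}}\label{app:theta}

Clearly $\Theta(0,0,z)=0$. If $\eta=0<\xi$, then $\Theta=-\frac\alpha N\sinh(N\xi)\sinh(c\xi)<0$. If $\xi=0<\eta$, the first line of $\Theta$ vanishes and both terms of the second are negative. We may thus assume that $\xi,\eta>0$. Set
\[
M=\sinh(N\xi)^{\alpha/N}\sinh(N\eta)^{c/N}\ .
\]
We compare the terms of $\Theta$ that contain $z$, and then those that do not, with $M\sinh(b\eta)$.

\subsection{The terms that contain $z$}
Let $\phi(t)=\sinh(t\eta)/t$ for $t>0$. This function is strictly increasing. It is also log-convex, because $(\log\phi)''(t)=t^{-2}-\eta^2\sinh(t\eta)^{-2}>0$. The weights $\alpha/N$ and $c/N$ add up to one, and
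\[
\frac\alpha N\gamma+\frac cNa=b+\frac{2ac}N>b\ .
\]
Hence $\phi(\gamma)^{\alpha/N}\phi(a)^{c/N}>\phi(b)$. In the weighted arithmetic-geometric mean inequality the powers of $e^z$ cancel, and we find
\begin{equation}\label{eq:zterms}
\begin{split}
&\frac\alpha N\,b\,e^{-cz}\sinh(N\xi)\phi(\gamma)+\frac cN\,b\,e^{\alpha z}\sinh(N\eta)\phi(a)\\
&\qquad\ge bM\phi(\gamma)^{\alpha/N}\phi(a)^{c/N}>M\sinh(b\eta)\ .
\end{split}
\end{equation}

\subsection{The remaining terms}
In view of \eqref{eq:zterms}, it suffices to prove
\begin{equation}\label{eq:pair}
\frac\alpha N\sinh(N\xi)\sinh(\gamma\eta-c\xi)+\frac cN\sinh(N\eta)\sinh(\alpha\xi-a\eta)\le M\sinh(b\eta)\ .
\end{equation}
For $\xi=\eta$ this is an equality. Assume that $\delta=\xi-\eta\ne0$, and define $\theta$ by $e^{N\theta}=\sinh(N\xi)/\sinh(N\eta)$. After division by $M$, inequality \eqref{eq:pair} becomes
\[
\frac\alpha Ne^{c\theta}\sinh(b\eta-c\delta)+\frac cNe^{-\alpha\theta}\sinh(b\eta+\alpha\delta)\le\sinh(b\eta)\ .
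\]
Put $t_\pm=\theta\pm\delta$ and
\[
\Psi(t)=\frac\alpha Ne^{ct}+\frac cNe^{-\alpha t}-1\ .
\]
Writing out the hyperbolic sines, we see that the claim is
\begin{equation}\label{eq:Psi}
\Psi(t_+)\ge e^{2b\eta}\,\Psi(t_-)\ .
\end{equation}

From the definition of $\theta$,
\[
e^{Nt_+}=\frac{e^{2N\xi}-1}{e^{2N\eta}-1}\ ,\qquad e^{Nt_-}=\frac{1-e^{-2N\xi}}{1-e^{-2N\eta}}\ .
\]
Thus $t_+$ and $t_-$ both have the sign of $\delta$, and $|t_+|>|t_-|$ since $t_+-t_-=2\delta$. The same formulas give
\[
e^{Nt_+}-1=e^{2N\xi}\big(e^{Nt_-}-1\big)\ .
\]
As $\Psi'(t)=\frac{\alpha c}Ne^{-\alpha t}(e^{Nt}-1)$, it follows that
\begin{equation}\label{eq:ratio}
\frac{\Psi'(t_+)}{\Psi'(t_-)}=e^{2N\xi-2\alpha\delta}=e^{2c\xi+2\alpha\eta}\ge e^{2b\eta}\ .
\end{equation}

Let $\epsilon$ be the sign of $\delta$, and let $\chi(s)=\epsilon\Psi'(\epsilon s)$ for $s>0$. This function is positive. It is log-concave, because $\log|e^{\epsilon Ns}-1|$ is concave. Since $\Psi(0)=0$,
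\[
\frac{\Psi(\epsilon s)}{\chi(s)}=\int_0^s\frac{\chi(s-y)}{\chi(s)}\,dy\ .
\]
By log-concavity the integrand is nondecreasing in $s$ for each fixed $y$, and so the integral is nondecreasing in $s$. Comparing $s=|t_+|$ with $s=|t_-|$ gives
\[
\frac{\Psi(t_+)}{\Psi(t_-)}\ge\frac{\Psi'(t_+)}{\Psi'(t_-)}\ .
\]
Together with \eqref{eq:ratio} this proves \eqref{eq:Psi}, and hence $\Theta<0$. \qed

\section{Proofs of Proposition \ref{prop:sharp} and Corollary \ref{cor:middle}}

We denote by $y_i$ the coordinate functions on any slice, so that $y_i(S)=1$ if $i\in S$ and $y_i(S)=0$ otherwise.

\subsection{Proof of Proposition \ref{prop:sharp}}
If $\varphi$ has mean zero, second moment $m_2$ and third moment $m_3$, then
\[
\|1+\epsilon\varphi\|_p=1+\frac{p-1}2m_2\,\epsilon^2+\frac{(p-1)(p-2)}6m_3\,\epsilon^3+O(\epsilon^4)\ .
\]
Let $s=j/N$ and $t=k/N$, and take $\varphi=y_1-s$ on $\Sigma_j$. For this function $m_2=s(1-s)$ and $m_3/m_2=1-2s$. For $U\varphi=\frac st(y_1-t)$ we have $m_2=\tau s(1-s)$ and $m_3/m_2=\frac st(1-2t)$. The terms of order $\epsilon^2$ in $\|1+\epsilon U\varphi\|_q\le\|1+\epsilon\varphi\|_p$ give $\tau(q-1)\le p-1$.

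If equality holds, the terms of order $\epsilon^3$ must agree, because $\epsilon$ can have either sign. This means that
\[
(q-2)\,\frac st\,(1-2t)=\big(\tau(q-1)-1\big)(1-2s)\ .
\]
The difference of the two sides is an affine function of $q$ with slope $\frac{s(s-t)}{t(1-s)}\ne0$, and it vanishes at $q=1/s$. Hence $q=N/j$ and $p=1+\tau(q-1)=N/k$. \qed

\subsection{Proof of Corollary \ref{cor:middle}}
For $N=2k$, Theorem \ref{thm:main} says that $U$ is a contraction from $L^2$ to $L^{N/j}$. By duality, $U^*$ is a contraction from $L^{N/(N-j)}$ to $L^2$. Since $N/j=1+1/\tau$ and $N/(N-j)=1+\tau$, the first claim follows by composition.

For the second claim write $(n)_e=n(n-1)\cdots(n-e+1)$. If $|S|=e\le j$, then
\[
U\prod_{i\in S}y_i=\frac{(j)_e}{(k)_e}\prod_{i\in S}y_i\ ,\qquad
U^*\prod_{i\in S}(1-y_i)=\frac{(N-k)_e}{(N-j)_e}\prod_{i\in S}(1-y_i)\ .
\]
So, up to terms of lower degree, $T$ multiplies a multilinear monomial of degree $e$ by $\tau_e=(j)_e/(N-j)_e$. Let $\mathcal P_d$ be the space of functions on $\Sigma_k$ given by polynomials of degree at most $d$. It is invariant under $T$ and is annihilated by $\prod_{e=0}^d(T-\tau_e)$. Since $T$ is self-adjoint and $\tau_0>\dots>\tau_d>0$, we have $T\ge\tau_d$ on $\mathcal P_d$.

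Given $g\in\mathcal P_d$, put $f=U^*T^{-1}g$, with the inverse taken in $\mathcal P_d$. Then $Uf=g$, and Theorem \ref{thm:main} gives
\[
\|g\|_{N/j}^2\le\|f\|_2^2=\langle g,T^{-1}g\rangle\le\tau_d^{-1}\|g\|_2^2\ .
\]
This is the second claim. \qed

\end{document}
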